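\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{ansatz}{Ansatz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\im}{\mathrm{i}}
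\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct construction of a normally hyperbolic invariant lamination for the RP3BP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guardia, Kaloshin, Mart\'in and Rold\'an proved, under a numerically checked hypothesis on the circular problem, that the Restricted Planar Elliptic 3 Body Problem has a normally hyperbolic invariant lamination (NHIL) at the $3:1$ Kirkwood gap when the eccentricity $e_0$ of Jupiter is small. The dynamics on it is a skew-shift
\[
(\omega,I,s)\mapsto\left(\sigma\omega,\ I+e_0A_\omega(I)\cos(s+\psi_\omega(I))+\OO(e_0^2),\ s+\beta(\omega,I)+\OO(e_0)\right).
\]
We give a short proof of this theorem. One explicit iteration, in finitely many charts, produces the leaves together with their smoothness and their H\"older dependence on $\omega$, for the circular and elliptic problems at once. The form of the skew-shift comes from using $e_0e^{\im s}$ as a variable. The proof needs no normal form, no formula for the separatrix map, no isolating block and no persistence theorem.
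\end{abstract}

\tableofcontents

\section{Introduction}

In the Restricted Planar Elliptic 3 Body Problem (RPE3BP) a massless asteroid is attracted by the Sun and Jupiter, which have masses $1-\mu$ and $\mu=0.95387536\times10^{-3}$ and revolve on Keplerian ellipses of eccentricity $e_0$. Few asteroids are observed with a period close to one third of Jupiter's. This depleted region is the $3:1$ Kirkwood gap.

For small $e_0$, a mechanism of drift along this resonance was given in \cite{FGKR}. Guardia, Kaloshin, Mart\'in and Rold\'an \cite{GKMR2} later showed that the drift can follow a diffusion process. Their argument takes place on a normally hyperbolic invariant lamination (NHIL), a Cantor family of cylinders, which they construct in \cite{GKMR}. Our aim is to reach this lamination by a shorter route.

Identify $\RR^2$ with $\CC$, and let $x_0(t;e_0)$ be the position of Jupiter relative to the Sun, with semimajor axis $1$, period $2\pi$ and $x_0(0;e_0)=1-e_0$. In a uniformly rotating frame the Hamiltonian is
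\begin{equation}\label{eq:ham}
\HH=\frac{|y|^2}{2}-\frac{1-\mu}{|x+\mu X|}-\frac{\mu}{|x-(1-\mu)X|}-(x_1y_2-x_2y_1),\qquad X=x_0(t;e_0)e^{-\im t}.
\end{equation}
Put $I=-\HH$. For $e_0=0$, the circular problem, we have $X=1$ and $I$ is a first integral, the opposite of the Jacobi constant. Let $(L,\ell,G,g)$ be the Delaunay variables of $(x,y)$, so that $g$ is the argument of the pericenter in the rotating frame.

\subsection{Main results}

The theorem of \cite{GKMR} is conditional on an ansatz for the circular problem, which is checked there numerically. We need only its qualitative part. The second item below spells out the convention under which the Poincar\'e map is defined in \cite[Section 2]{GKMR}.

\begin{ansatz}\label{ans}
For every $I$ in an interval $\II=[I_-,I_+]$ the circular problem satisfies the following.
\begin{itemize}
\item The level $I$ contains a hyperbolic periodic orbit near the $3:1$ resonance. Its stable and unstable manifolds meet transversally, within the level, along two distinct homoclinic orbits. The periodic orbit, and the homoclinic orbits as subsets of these manifolds, vary smoothly with $I$.
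\item The three orbits avoid collisions, lie in the domain of the Delaunay variables and satisfy $\dot g\neq0$. The angle $g$ makes one turn along the periodic orbit.
\end{itemize}
\end{ansatz}

Since $\pa_G\HH=\dot g\neq0$, the functions $I$, $s=t\in\TT$ and $w=(L,\ell)$ are coordinates on the section $\{g=0\}$ near these orbits. Let $\PP_{e_0}$ be the Poincar\'e map obtained by letting $g$ increase by $2\pi$. On each level $I$, the map $\PP_0$ acts on $w$ by a planar map $f_I$, which has a saddle $o(I)$ and two transverse homoclinic orbits $(\gamma^i_n(I))_{n\in\ZZ}$, $i=0,1$. The \emph{homoclinic channels} are the cylinders
\[
\CCC^i=\{(I,s,\gamma_0^i(I)):\ I\in\II,\ s\in\TT\},\qquad i=0,1.
\]
Their orbits under $\PP_0$ and the cylinder $\{w=o(I)\}$ form a compact set $\Gamma$.

The statement in \cite{GKMR} is written in normal form coordinates. We shall prove it in every coordinate system of the following class, which contains theirs (Remark \ref{rem:coord}) as well as the one above.

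\begin{definition}\label{def:adm}
A family of local maps depending on $e_0$ is \emph{admissible} if it has the form
\begin{equation}\label{eq:adm}
(I,s,w)\mapsto\big(I+\Delta(I,\eta,w),\ s+\tau(I,\eta,w),\ f(I,\eta,w)\big),\qquad \eta=e_0e^{\im s}\in\RR^2,
\end{equation}
where $\Delta,\tau,f$ are $C^\infty$ for small $|\eta|$, $\Delta(I,0,w)=0$, and $f(I,0,\cdot)$ is a diffeomorphism onto its image. Coordinates near the channels are admissible if they are obtained from $(I,t,L,\ell)$ by such a family.
\end{definition}

Fix admissible coordinates, again called $(I,s,w)$, with $w=(p,q)$. Let $B_\rho^i$ be the $\rho$-neighborhood of $\CCC^i$. Fix also neighborhoods $\UU^i=B^i_{\rho_0}$ with disjoint closures, so small that $\overline{\UU^i}\cap\Gamma=\CCC^i$. The \emph{separatrix map} $\SM_{e_0}$ is the first return map of $\PP_{e_0}$ to $\UU^0\cup\UU^1$.

Let $\sigma$ be the shift on $\Sigma=\{0,1\}^\ZZ$, with the distance $2^{-\min\{|k|:\,\omega_k\neq\omega_k'\}}$. A lamination is \emph{normally hyperbolic} for a map $F$ if it has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$, with $E^c$ the tangent space to the leaves, such that along each orbit segment of length $n$ in the lamination
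\begin{equation}\label{eq:nh}
\|DF^n|_{E^s}\|,\ \|DF^{-n}|_{E^u}\|\le C\lambda_1^n,\qquad \|DF^{\pm n}|_{E^c}\|\le C\lambda_2^n,
\end{equation}
for constants $C>0$ and $\lambda_1<1\le\lambda_2$ with $\lambda_1\lambda_2<1$.

\begin{theorem}\label{thm:main}
Assume Ansatz \ref{ans}. Fix admissible coordinates, an integer $r\ge3$ and a small $\delta>0$, and put $\II_\delta=[I_-+\delta,I_+-\delta]$. There are $c,C>0$ and $\zeta>2$ with the following property. For every small $\rho>0$ there are an integer $N\sim|\log\rho|$, a function $\beta$ on $\Sigma\times\II$ and functions $P_{e_0},Q_{e_0},J_{e_0},S_{e_0}$ on $\Sigma\times\II\times\TT$ such that, for $0\le e_0\le c\rho$:
\begin{enumerate}
\item The five functions are $C^r$ in $(I,s,e_0)$. In the $C^r$ norm they are Lipschitz in $\omega$, and hence $\vartheta$-H\"older for every $\vartheta\in(0,1)$.
\item The map
\[
L_{e_0}(\omega,I,s)=\big(I,s,P_{e_0}(\omega,I,s),Q_{e_0}(\omega,I,s)\big)\in B_\rho^{\omega_0}
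\]
is an embedding. It satisfies $|L_{e_0}-L_0|\le Ce_0$ and
\[
\rho^\zeta\le\dist\big(L_0(\omega,I,s),\,\CCC^0\cup\CCC^1\big)\le\rho^2.
\]
\item The lamination $\LL_{e_0}=L_{e_0}(\Sigma\times\II_\delta\times\TT)$ is weakly invariant. That is, its points have return time $N$, and for $I\in\II_\delta$
\[
\SM_{e_0}\circ L_{e_0}=L_{e_0}\circ\FF_{\mathrm{inn}},\qquad
\FF_{\mathrm{inn}}(\omega,I,s)=\big(\sigma\omega,\ I+J_{e_0},\ s+\beta+S_{e_0}\big).
\]
\item The lamination $\LL_{e_0}$ is normally hyperbolic for $\SM_{e_0}$.
\item We have $J_0=S_0=0$. For $0\le k\le r$, the Taylor coefficients of $e_0^k$ in $P_{e_0},Q_{e_0},J_{e_0},S_{e_0}$ contain only the $s$-harmonics $-k,-k+2,\dots,k$. In particular,
\[
J_{e_0}=e_0A_\omega(I)\cos(s+\psi_\omega(I))+\OO(e_0^2).
\]
For $I\in\II_\delta$, this first order term is that of the $I$-component of $\SM_{e_0}$, evaluated at $L_0(\omega,I,s)$.
\end{enumerate}
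\end{theorem}

Theorem \ref{thm:main} contains the main theorem of \cite{GKMR}, Theorem 1.4 there, and its detailed versions, Theorems 4.4 and 4.5. (We read their distance bounds as bounds for the distance from a point of $\LL_0$ to the channels, and their lists of harmonics as lists of those that may occur.) It adds a little: $r$ is arbitrary, the range of $e_0$ is proportional to $\rho$, and no non-resonance condition on the period is required. The asymptotic formulas for $\SM_{e_0}$ on open sets, \cite[Theorem 1.3]{GKMR}, are the tool by which the lamination is obtained there. We neither use nor reprove them, and we do not revisit the numerical work.

\subsection{Literature}

The proof in \cite{GKMR} starts from Moser's normal form and performs two further normal form steps in $e_0$. It then computes the separatrix map by the method of Treschev \cite{Tre}. The lamination of the circular problem is obtained from the isolating block theorem and the H\"older estimates of Kaloshin, Zhang and Zhang \cite{KZZ}, and is continued to $e_0>0$ by the theory of Hirsch, Pugh and Shub \cite{HPS}.

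The coding of invariant manifolds near a homoclinic manifold goes back to Shilnikov \cite{Shi}. For Hamiltonian applications see Gelfreich and Turaev \cite{GT}, and for general H\"older estimates see \cite{IN,PSW}. Recently Paradela \cite[Section 3]{Par} constructed laminations near the homoclinic channels of a compact normally hyperbolic manifold, under spectral gap conditions, by gluing the local and outer dynamics into a return map.

The work closest to ours in method is that of Li \cite{Li}, which extends to manifolds the shadowing proof of the Smale--Birkhoff theorem (see Palmer \cite{Pal}). Li concatenates pieces of a homoclinic tube and corrects them by a graph transform acting on both normal directions. We follow the same plan. His argument uses Fenichel fibers, a $\lambda$-lemma for tubes and an implicitly defined transform, and it yields Lipschitz leaves. Here, because $I$ is conserved at $e_0=0$, the only geometry needed is that of a planar saddle. The transform is an explicit formula, and all the regularity in Theorem \ref{thm:main} is read off from its iterates.

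The individual devices are classical. Solving for the stable component from the past and for the unstable one from the future is as in Moser \cite{Mos}. Bounding the iterates in $C^{r+1}$ while contracting in $C^0$ is as in Lanford \cite{Lan}. The variable $\eta$ expresses the d'Alembert rule of celestial mechanics.

\subsection{The steps of the proof}

\begin{enumerate}
\item The problem depends on $(e_0,s)$ only through $\eta$, so the family $\PP_{e_0}$ becomes a single smooth map (Section \ref{sec:setting}).
\item In finitely many rescaled charts along $\Gamma$, this map is close to the product of a linear saddle and a rotation (Section \ref{sec:charts}).
\item A contraction assigns an invariant graph to every itinerary through the charts. The lamination consists of the itineraries that visit a channel every $N$ steps (Section \ref{sec:nhil}).
\end{enumerate}

Besides calculus and the smooth dependence of flows on initial data, we use two standard facts. First, compact pieces of the stable and unstable curves of a smooth family of planar saddles depend smoothly on the parameter. Second, on a compact convex set $Z$ with nonempty interior one has the interpolation inequality \cite[Theorem A.5]{Hor}
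\begin{equation}\label{eq:interp}
\|h\|_{C^r}\le C(Z,r)\,\|h\|_{C^0}^{1/(r+1)}\,\|h\|_{C^{r+1}}^{r/(r+1)}.
\end{equation}

\section{The a priori chaotic setting}\label{sec:setting}

\subsection{A variable for time and eccentricity}

\begin{lemma}\label{lem:eta}
The Hamiltonian \eqref{eq:ham} is a real analytic function of $x$, $y$ and $\eta=e_0e^{\im t}$, for small $|\eta|$ and away from collisions. The family $\PP_{e_0}$ is admissible near $\Gamma$.
\end{lemma}

\begin{proof}
Write the eccentric anomaly of Jupiter as $t+\phi$. Kepler's equation reads $\phi=\operatorname{Im}(\eta e^{\im\phi})$, so $\phi$ is analytic in $\eta$ by the implicit function theorem. With $k=\sqrt{1-|\eta|^2}$ we have $x_0=\cos(t+\phi)-e_0+\im k\sin(t+\phi)$, and therefore
\[
X=\frac{1+k}{2}\,e^{\im\phi}+\frac{\bar\eta^{\,2}}{2(1+k)}\,e^{-\im\phi}-\bar\eta.
\]
This proves the first claim. Hamilton's equations together with $\dot\eta=\im\eta$ thus form an autonomous analytic system, which on $\{\eta=0\}$ is the circular problem. Its return map to $\{g=0\}$ and the elapsed time $\tau$ are analytic in $(I,\eta,w)$, and $I$ is conserved when $\eta=0$.
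\end{proof}

We identify an admissible family \eqref{eq:adm} with the smooth map
\[
(I,\eta,w)\mapsto(I+\Delta,\ \eta e^{\im\tau},\ f),
\]
together with the increment $\tau$ of $s$. This map preserves $|\eta|$. On $\{\eta=0\}$ it is injective and its differential is invertible, so it is a diffeomorphism near each compact subset of $\{\eta=0\}$. It follows that compositions and inverses of admissible families are admissible.

The terms of degree $k$ in the Taylor expansion of a function of $\eta$ are combinations of
\begin{equation}\label{eq:harm}
\eta^j\bar\eta^{\,k-j}=e_0^k\,e^{\im(2j-k)s},\qquad 0\le j\le k.
\end{equation}
This will account for all statements about harmonics.

\begin{remark}\label{rem:coord}
To compare statements, we check that the coordinates of \cite{GKMR} are admissible. The changes in their Lemmas 2.2 and 2.3 do not involve $e_0$, preserve $I$ and commute with translations of $t$. The change in their Proposition 3.5 is composed of the time-one maps of two Hamiltonians $e_0W_1$ and $e_0^2W_2$. The functions $W_1$ and $W_2$ are obtained by solving linear equations whose coefficients do not depend on $s$. By Lemma \ref{lem:eta} and \eqref{eq:harm}, the right hand sides have harmonics in $\{\pm1\}$ and $\{0,\pm2\}$ respectively, and then so do $W_1$ and $W_2$. Both Hamiltonians are therefore polynomials in $\eta,\bar\eta$ without constant term, and their flows are admissible.
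\end{remark}

The channels are isolated pieces of $\Gamma$. From now on we use the chosen coordinates near them, and $(I,t,L,\ell)$ near the rest of $\Gamma$. The Poincar\'e map keeps the form \eqref{eq:adm}, with $f(I,0,\cdot)=f_I$.

To keep orbits inside $\II$, take a smooth function $\chi(I)$ with compact support in $(I_-,I_+)$ and equal to $1$ on $\II_{\delta/2}$. Let $\wt\PP$ be the Poincar\'e map with $\Delta$ replaced by $\chi\Delta$. It is admissible, hence invertible near $\Gamma$ for small $|\eta|$, and both $\wt\PP$ and $\wt\PP^{-1}$ preserve the condition $I\in\II$. It agrees with the true map when $e_0=0$ or $I\in\II_{\delta/2}$.

\subsection{Frames along the homoclinic orbits}

The next lemma is the familiar hyperbolicity of a transverse homoclinic orbit, stated with a parameter.

\begin{lemma}\label{lem:frames}
There are $\theta<1$ and invertible $2\times2$ matrices $M_*(I)$ and $M^i_n(I)$, smooth in $I\in\II$, such that $M_n^i\to M_*$ uniformly as $n\to\pm\infty$, and each of the matrices
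\[
D_*=M_*^{-1}Df_I(o)M_*,\qquad D^i_n=(M^i_{n+1})^{-1}Df_I(\gamma^i_n)M^i_n
\]
has the form $\diag(a,b)$ with $|a|\le\theta$ and $|b|^{-1}\le\theta$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let the columns $Y^s_*,Y^u_*$ of $M_*$ be unit eigenvectors of $Df_I(o)$, with eigenvalues $a_*,b_*$, and choose $\theta<1$ with $|a_*|,|b_*|^{-1}<\theta$ on $\II$. Let $Y^s_n,Y^u_n$ be unit tangent vectors at $\gamma_n$ to the stable and unstable curves, smooth in $I$. They are independent by transversality, and in these bases $Df_I(\gamma_n)=\diag(a_n,b_n)$.

Let $n\to+\infty$. With suitable signs, $Y^s_n\to Y^s_*$ uniformly. In the bases $(Y^s_n,Y^u_*)$ the matrices $Df_I(\gamma_n)$ are upper triangular and tend to $\diag(a_*,b_*)$. For large $n$ the vector $Y^u_n$ is parallel to $k_nY^s_n+Y^u_*$, where $k_n$ is continuous in $I$ and
\[
k_{n+1}=(a_*/b_*+o(1))\,k_n+o(1).
\]
Hence $k_n\to0$ and, with suitable signs, $Y^u_n\to Y^u_*$ uniformly. The case $n\to-\infty$ is symmetric. In particular $(a_n,b_n)\to(a_*,b_*)$.

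It remains to rescale finitely many vectors. The numbers $A_n=\theta^{-1}\max_I|a_n|$ tend to a limit smaller than $1$ as $|n|\to\infty$. Choose $l$ such that $A_n\le1$ for $|n|\ge l$ and $A_{-l}\cdots A_{l-1}\le1$. Put $c_n=A_{-l}\cdots A_{n-1}$ for $|n|<l$, and $c_n=1$ otherwise. Then $c_{n+1}\ge A_nc_n$ for all $n$. Taking $c_nY^s_n$ as the first column of $M_n$ replaces $a_n$ by $a_nc_n/c_{n+1}$, which has modulus at most $\theta$. As second column take $Y^u_n/c'_n$, where $c'_n$ is built in the same way from $1/b_n$.
\end{proof}

\section{The Poincar\'e map in finitely many charts}\label{sec:charts}

We choose three constants in turn: $\eps$ small, $m$ large and $\kappa$ small. None of them depends on $\rho$, and the constants implicit in $\OO(\eps)$ depend on none of them. Given $\eps$, choose $m\ge1$ such that
\begin{equation}\label{eq:m}
|\gamma_n^i-o|\le\eps^2,\qquad \|M_n^i-M_*\|\le\eps\qquad\text{for }|n|\ge m,\ I\in\II.
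\end{equation}

Consider the directed graph whose vertices are a symbol $*$ and the pairs $(i,n)$ with $i=0,1$ and $|n|<m$. When $|n|\ge m$ we let $(i,n)$ stand for $*$. The edges are a loop $*\to*$, which carries the matrix $D_*$, and the arrows $(i,n)\to(i,n+1)$ for $-m\le n<m$, which carry $D_n^i$. A path can thus rest at the saddle or make an excursion along either homoclinic orbit.

To the vertex $(i,n)$, $|n|<m$, we attach coordinates $v=(v_1,v_2)$ and $z=(u,\xi)$ by
\begin{equation}\label{eq:chart}
w=\gamma_n^i(I)+\eps M_n^i(I)\,v,\qquad I=\kappa u,\qquad \eta=\kappa^2\xi.
\end{equation}
At the vertex $*$ we use the center $o$ and the frame $M_*$ instead. The \emph{box} of a vertex is the set given in its chart by
\[
\mathcal B=[-1,1]^2\times Z,\qquad Z=(\kappa^{-1}\II)\times\{|\xi|\le1\}\subset\RR^3.
\]
For small $\eps$ and $\kappa$, the box of $(i,0)$ lies in $\UU^i$ and all other boxes are disjoint from $\UU^0\cup\UU^1$. By \eqref{eq:m}, the point $(I,0,\gamma^i_n(I))$ lies in the box of $(i,n)$ for every $n\in\ZZ$.

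\begin{proposition}\label{prop:charts}
Let $\kappa$ be small enough, and consider an edge carrying $\diag(a,b)$. Let $F^+$ and $F^-$ be the expressions of $\wt\PP$ and $\wt\PP^{-1}$ in the charts at its two ends. They are defined on $\mathcal B$, and
\[
F^\pm(v,z)=\big(a^{\pm1}v_1+R_1^\pm,\ \ b^{\pm1}v_2+R_2^\pm,\ \ \Phi^\pm\big),\qquad
\Phi^\pm=\big(u+R_3^\pm,\ \xi e^{\im\tau^\pm}\big)\in Z.
\]
The functions $R_j^\pm$ are $\OO(\eps)$ in $C^{r+1}(\mathcal B)$, and the derivatives of orders $1,\dots,r+1$ of $a^{\pm1}$, $b^{\pm1}$ and $\tau^\pm$ are $\OO(\eps)$.
\end{proposition}

\begin{proof}
First freeze $I$ and put $\eta=0$. Let $(\gamma,M)$ and $(\gamma',M')$ be the centers and frames at the two ends of the edge. The $v$-component of $F^+$ is
\[
\eps^{-1}(M')^{-1}\big(f_I(\gamma+\eps Mv)-\gamma'\big).
\]
The frames and their inverses are bounded uniformly in $n$. By Lemma \ref{lem:frames} and \eqref{eq:m},
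\[
f_I(\gamma)-\gamma'=\OO(\eps^2),\qquad (M')^{-1}Df_I(\gamma)M=\diag(a,b)+\OO(\eps).
\]
By Taylor's formula, the $v$-component is $\diag(a,b)v+\OO(\eps)$ in the $C^{r+1}$ norm with respect to $v$. Each $v$-derivative of $\tau^+=\tau(I,0,\gamma+\eps Mv)$ also carries a factor $\eps$.

Now let $I$ and $\eta$ vary. For fixed $\eps$ and $m$ we are dealing with finitely many smooth functions of $(v,I,\eta)$ that do not depend on $\kappa$. Their change from $\eta=0$ to $\eta=\kappa^2\xi$ carries a factor $\kappa$, and so does every derivative involving $u$ or $\xi$. The same holds for $R_3^+=\chi\Delta/\kappa$ and its derivatives, because $\Delta$ vanishes at $\eta=0$. All these terms are bounded by $C(\eps,m)\kappa$, which is at most $\eps$ for small $\kappa$.

The argument for $F^-$ is the same, with $f_I^{-1}$ in place of $f_I$. Finally, $\Phi^\pm\in Z$ because $\wt\PP^{\pm1}$ preserve $|\eta|$ and the condition $I\in\II$.
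\end{proof}

Multiplication by $e^{\im\tau^\pm}$ is an isometry. So, in the Euclidean norm on $Z$,
\begin{equation}\label{eq:Phi}
\|\pa_z\Phi^\pm\|\le1+\OO(\eps),\qquad \pa_v\Phi^\pm=\OO(\eps),\qquad D^k\Phi^\pm=\OO(\eps)\quad(2\le k\le r+1).
\end{equation}

\section{The invariant lamination}\label{sec:nhil}

\subsection{Existence of invariant graphs}

Let $\AAA$ be the compact space of all paths $\alpha=(\alpha_n)_{n\in\ZZ}$ in the directed graph, with the shift $\sigma$. Write $F^+_\alpha$ for the map $F^+$ of the edge $\alpha_0\to\alpha_1$, and $F^-_\alpha$ for the map $F^-$ of the edge $\alpha_{-1}\to\alpha_0$. For $h=(h_1,h_2):\AAA\times Z\to\RR^2$ put
\[
\|h\|_k=\sup\big\{\|D_z^jh_l(\alpha,z)\|:\ 0\le j\le k,\ l=1,2,\ \alpha\in\AAA,\ z\in Z\big\},
\]
where derivatives are measured in the operator norm. Fix $\lambda\in(\theta,1)$.

\begin{proposition}\label{prop:graphs}
If $\eps$ is small enough, there is a function $h$, of class $C^r$ in $z$ and with $\|h\|_r\le1$, such that:
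\begin{itemize}
\item The graphs $W_\alpha=\{(h(\alpha,z),z):z\in Z\}$ satisfy $F_\alpha^\pm(W_\alpha)=W_{\sigma^{\pm1}\alpha}$.
\item If $\alpha_k=\alpha'_k$ for $|k|\le n$, then
\begin{equation}\label{eq:local}
\|h(\alpha,\cdot)-h(\alpha',\cdot)\|_{C^r}\le C\lambda^{n/(r+1)}.
\end{equation}
\end{itemize}
\end{proposition}

We prove this in Section \ref{sec:contraction} and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}.

\subsection{The contraction: Proof of Proposition \ref{prop:graphs}}\label{sec:contraction}

Each graph is given by two equations, $v_1=h_1$ and $v_2=h_2$. At first we require only that
\begin{equation}\label{eq:half}
v_1=h_1(\sigma^{-1}\alpha,z)\ \text{ on }F^-_\alpha(W_\alpha),\qquad
v_2=h_2(\sigma\alpha,z)\ \text{ on }F^+_\alpha(W_\alpha).
\end{equation}
By Proposition \ref{prop:charts} this says that $h=Th$, where
\[
\begin{aligned}
(Th)_1(\alpha,z)&=a\,\big[h_1(\sigma^{-1}\alpha,\Phi^-)-R_1^-\big],\\
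(Th)_2(\alpha,z)&=b^{-1}\big[h_2(\sigma\alpha,\Phi^+)-R_2^+\big].
\end{aligned}
\]
Here $a,\Phi^-,R_1^-$ belong to $F^-_\alpha$ and $b,\Phi^+,R_2^+$ belong to $F^+_\alpha$. All are evaluated at $(h(\alpha,z),z)$.

\paragraph{Two estimates.}
Let $\|h\|_{r+1}\le1$. By \eqref{eq:Phi}, the maps $\varphi(z)=\Phi^\pm(h(\alpha,z),z)$ satisfy $\|D\varphi\|\le1+\OO(\eps)$ and $D^j\varphi=\OO(\eps)$ for $2\le j\le r+1$. In the chain rule for $D^k(h_l\circ\varphi)$, $k\le r+1$, the term $D^kh_l\,(D\varphi,\dots,D\varphi)$ has norm at most $1+\OO(\eps)$. Every other term contains a higher derivative of $\varphi$ and is $\OO(\eps)$. The terms of $D^k(Th)$ that involve $R^\pm_l$, or a derivative of $a$ or $b^{-1}$, are also $\OO(\eps)$. Hence, for small $\eps$,
\[
\|Th\|_{r+1}\le\theta+\OO(\eps)\le1.
\]
Suppose also that $\|h'\|_{r+1}\le1$. Replacing the point $(h(\alpha,z),z)$ by $(h'(\alpha,z),z)$ changes $\Phi^\pm$ and $R_l^\pm$ by $\OO(\eps)\|h-h'\|_0$. As $h_1$ and $h_2$ are $1$-Lipschitz in $z$,
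\[
\|Th-Th'\|_0\le(\theta+\OO(\eps))\,\|h-h'\|_0\le\lambda\,\|h-h'\|_0.
\]

\paragraph{Convergence.}
The iterates $h^n=T^n0$ therefore satisfy $\|h^n\|_{r+1}\le1$ and $\|h^{n+1}-h^n\|_0\le\lambda^n$. By \eqref{eq:interp} they converge in $C^r$ to a fixed point $h$ of $T$, with
\[
\|h\|_r\le1,\qquad \|h-h^n\|_r\le C\lambda^{n/(r+1)}.
\]
By induction, $h^n(\alpha,\cdot)$ depends only on $\alpha_{-n},\dots,\alpha_n$. This gives \eqref{eq:local}.

\paragraph{Invariance.}
Let $\bx\in W_\alpha$ and $(v',z')=F^+_\alpha(\bx)$. Then $v_2'=h_2(\sigma\alpha,z')$ by \eqref{eq:half}, and $|v_1'|\le\theta+\OO(\eps)\le1$. Using the components of $F^-_{\sigma\alpha}$, consider the function
\[
v_1\in[-1,1]\ \longmapsto\ a^{-1}v_1+R_1^-(v_1,v_2',z')-h_1\big(\alpha,\Phi^-(v_1,v_2',z')\big).
\]
It vanishes at $v_1'$, because $F^-_{\sigma\alpha}(v',z')=\bx\in W_\alpha$. It also vanishes at $h_1(\sigma\alpha,z')$, by \eqref{eq:half} for the path $\sigma\alpha$. Its derivative is $a^{-1}+\OO(\eps)\neq0$, so the two zeros coincide. Thus $F^+_\alpha(W_\alpha)\subset W_{\sigma\alpha}$. Exchanging the two components and the direction of time gives $F^-_{\sigma\alpha}(W_{\sigma\alpha})\subset W_\alpha$. Since the two maps are inverse to each other, both inclusions are equalities. \qed

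\subsection{The NHIL for the circular and elliptic problems: Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N$ be the least even integer with $\lambda^{N/2}\le\rho^2$. We take $c\le1$, and $\rho$ so small that $N\ge2m$ and $\rho\le\kappa^2$. To $\omega\in\Sigma$ we associate the path
\[
\alpha(\omega)_{kN+n}=(\omega_k,n),\qquad k\in\ZZ,\quad |n|\le N/2.
\]
It satisfies $\sigma^N\alpha(\omega)=\alpha(\sigma\omega)$. Define $L_{e_0}$ by writing $W_{\alpha(\omega)}$ in the original coordinates:
\begin{equation}\label{eq:PQ}
(P_{e_0},Q_{e_0})=\gamma_0^{\omega_0}(I)+\eps M_0^{\omega_0}(I)\,h\big(\alpha(\omega),\,I/\kappa,\,\eta/\kappa^2\big),\qquad\eta=e_0e^{\im s}.
\end{equation}
By Proposition \ref{prop:graphs}, $\wt\PP^n$ sends the leaf of $\omega$ into the box of $\alpha(\omega)_n$ for all $n\in\ZZ$, and $\wt\PP^N$ sends it onto the leaf of $\sigma\omega$.

Let $\Delta_N$ and $\tau_N$ be the increments of $I$ and $s$ under $\wt\PP^N$. They are $C^\infty$ functions of $(I,\eta,w)$ near the compact union of the leaves. Put
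\begin{equation}\label{eq:JS}
J_{e_0}=\Delta_N(I,\eta,P_{e_0},Q_{e_0}),\qquad
\beta=\tau_N(I,0,P_0,Q_0),\qquad
S_{e_0}=\tau_N(I,\eta,P_{e_0},Q_{e_0})-\beta.
\end{equation}
Then $\wt\PP^N\circ L_{e_0}=L_{e_0}\circ\FF_{\mathrm{inn}}$. We now check the five items.

\paragraph{1. Regularity.}
The functions \eqref{eq:PQ} and \eqref{eq:JS} are $C^r$ in $(I,\eta)$, hence in $(I,s,e_0)$. If $\omega_k=\omega_k'$ for $|k|\le l$, the two paths agree for $|n|\le lN$. By \eqref{eq:local}, the corresponding functions \eqref{eq:PQ} differ in $C^r$ by at most $C\lambda^{lN/(r+1)}\le C2^{-l}$, for $\rho$ small. So they are Lipschitz in $\omega$. Composition with the smooth functions $\Delta_N$ and $\tau_N$ preserves this property, with a constant that may depend on $\rho$.

\paragraph{2. Embedding and location.}
The point $L_{e_0}(\omega,I,s)$ determines $(I,s)$. It also determines $\omega$, because its image under $\wt\PP^{kN}$ lies in $\UU^{\omega_k}$ for every $k\in\ZZ$. Thus $L_{e_0}$ is a continuous injection of a compact space, and so an embedding.

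Let $e_0=0$. For $|n|\le N/2$, both $\PP_0^nL_0(\omega,I,s)$ and $\gamma_n^{\omega_0}(I)$ lie in the box of $(\omega_0,n)$, with the same $z=(I/\kappa,0)$. Let $d_n\le2$ be the distance between their $v$-coordinates in the maximum norm. The first component of $F^+$ and the second component of $F^-$ are $\lambda$-Lipschitz in $v$. Hence
\[
d_n\le\lambda\max(d_{n-1},d_{n+1})\quad\text{for }|n|<N/2,\qquad\text{and so}\quad d_0\le2\lambda^{N/2}\le2\rho^2.
\]
By \eqref{eq:chart}, the distance from $L_0(\omega,I,s)$ to $\CCC^{\omega_0}$ is at most $\OO(\eps)d_0\le\rho^2$.

For the lower bound, let $d$ be the distance from $\bx=L_0(\omega,I,s)$ to a point $\bx'\in\CCC^0\cup\CCC^1$. Then $\PP_0^N\bx\in\UU^0\cup\UU^1$, while $\PP_0^N\bx'\in\Gamma\setminus(\CCC^0\cup\CCC^1)$. These two sets are at distance at least $d_*>0$. After decreasing $d_*$, there is $K>1$ such that $\PP_0$ is $K$-Lipschitz on the $d_*$-ball around each point of $\Gamma$. It follows that $K^Nd\ge d_*$. Since $N\sim|\log\rho|$, we get $d\ge\rho^\zeta$ with $\zeta>2$ independent of $\rho$.

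Finally, \eqref{eq:PQ} and $\|h\|_1\le1$ give $|L_{e_0}-L_0|\le Ce_0$ with $C$ independent of $\rho$. If $c\le1/(2C)$, then $\rho^2+Ce_0<\rho$, and the leaf of $\omega$ lies in $B^{\omega_0}_\rho$.

\paragraph{3. Weak invariance.}
During $N$ iterates, $I$ changes by $\OO(Ne_0)=\OO(\rho|\log\rho|)$, which is less than $\delta/2$ for small $\rho$. An orbit starting with $I\in\II_\delta$ therefore stays where $\chi=1$, and its first $N$ iterates under $\wt\PP$ and $\PP_{e_0}$ agree. The boxes visited at times $1,\dots,N-1$ are disjoint from $\UU^0\cup\UU^1$. So the return time is $N$, and $\SM_{e_0}=\wt\PP^N$ near $\LL_{e_0}$.

\paragraph{4. Normal hyperbolicity.}
Fix $e_0\in[0,\kappa^2]$ and use the variables $(v_1,v_2,u,s)$ in each chart. Since $|\pa_s\xi|=e_0/\kappa^2\le1$, Proposition \ref{prop:charts} gives
\[
DF^\pm=\diag(a^{\pm1},b^{\pm1},1,1)+\OO(\eps).
\]
The sets $W_\alpha$ become graphs over $(u,s)$ with slope at most $\sqrt2$. So $DF^\pm$ stretch the $(u,s)$-part of a vector in their tangent bundle $E^c$ by at most $\nu=1+\OO(\eps)$. For small $\eps$ we have $\lambda\nu<1$.

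Represent a line by a vector $(k_1,1,k_2,k_3)$. Then $DF^+$ acts on $k\in\RR^3$ by
\[
k\mapsto\frac{\diag(a,1,1)\,k+\OO(\eps)}{b+\OO(\eps)},
\]
where the error terms are affine in $k$ with coefficients $\OO(\eps)$. This map sends the unit ball into itself, with Lipschitz constant at most $\theta+\OO(\eps)\le\lambda$. Pushing forward is therefore a contraction on the continuous line fields $k(\alpha,u,s)$ with $|k|\le1$. Let $E^u$ be its fixed point. On $E^u$, the map $DF^+$ multiplies the $v_2$-component by $b+\OO(\eps)$, which has modulus at least $1/\lambda$. The same argument for $DF^-$ gives $E^s$.

The three invariant bundles have separated growth rates, so their sum is direct. By dimension it is the whole tangent space. There are finitely many charts, so their norms are equivalent to the original one. Thus \eqref{eq:nh} holds for $\SM_{e_0}$ with $\lambda_1=\lambda^N$ and $\lambda_2=\nu^N$.

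\paragraph{5. The skew-shift.}
By \eqref{eq:JS}, $J_0=S_0=0$. The four functions are $C^r$ in $(I,\eta)$, so \eqref{eq:harm} gives the claim on harmonics. Since $\Delta_N(I,0,w)$ vanishes identically, the first order term of $J_{e_0}$ is
\[
e_0\,\pa_\eta\Delta_N(I,0,P_0,Q_0)\big[e^{\im s}\big].
\]
For $I\in\II_\delta$ this is the first order term of the $I$-component of $\SM_{e_0}$ at $L_0(\omega,I,s)$. It is a real linear form in $(\cos s,\sin s)$, so it can be written as $e_0A_\omega(I)\cos(s+\psi_\omega(I))$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
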